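\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}{Remarks}

\def\ep{\varepsilon}
\def\ph{\varphi}
\def\fl#1{\lfloor#1\rfloor}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title[Integrality of roots of mirror maps]
{On the integrality of roots of mirror maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B(m)=(Nm)!^k/m!^{kN}$, $F(z)=\sum B(m)z^m$ and
$G(z)=\sum B(m)h(m)z^m$, where $h$ is any sequence of rational numbers with
$h(0)=0$. We show, by one induction, that $\exp(G(z)/F(z))$ has $p$-integral
coefficients if and only if all the numbers
$B(m)\big(h(m)-h(\fl{m/p})/p\big)$ are $p$-integral. With harmonic numbers
for $h$, this gives a short common proof of the two theorems of Krattenthaler
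and Rivoal on integral roots of mirror maps, and of their conditional
determination of the Dwork--Kontsevich sequence. Neither Dwork's formal
congruence theorem nor any machine computation is needed. The proof also
removes the exception at $N=7$ from their first theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix positive integers $k$ and $N$, let $\mathbf N=(N,\dots,N)$ have $k$
entries, and put
$$
B(m)=\frac{(Nm)!^k}{m!^{kN}},\qquad F(z)=\sum_{m=0}^\infty B(m)z^m .
$$
With $H_n=1+\frac12+\dots+\frac1n$ and $H_0=0$, the two series studied in this
article are
\begin{align*}
q_{\mathbf N}(z)&=z\exp\bigg(\frac{kN}{F(z)}
\sum_{m=1}^\infty B(m)(H_{Nm}-H_m)z^m\bigg),\\
q_{N,\mathbf N}(z)&=\exp\bigg(\frac1{F(z)}
\sum_{m=1}^\infty B(m)H_{Nm}z^m\bigg).
\end{align*}
The first is the canonical coordinate which mirror symmetry attaches to a
Calabi--Yau intersection of $k$ hypersurfaces of degree $N$; its compositional
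inverse is the mirror map. The second is a companion series of the same type.

That $q_{\mathbf N}(z)$ has integer coefficients is due to Lian and Yau
\cite{LY1} for $k=1$ and prime $N$, to Zudilin \cite{Zu} for prime powers $N$,
and to Krattenthaler and Rivoal \cite{KR1} in general. Lian and Yau \cite{LY2}
found that, in their case, one can extract an $N$-th root of
$z^{-1}q_{\mathbf N}(z)$ without losing integrality. Krattenthaler and Rivoal
\cite{KR2} then obtained roots of much higher order, conjecturally the highest
possible for $k=1$. Our aim is to give a simple proof of their two theorems.

Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. Wolstenholme's
theorem \cite[Chapter~VII]{HW} states that $v_p(H_{p-1})\ge2$ for $p\ge5$, and
$p$ is called a \emph{Wolstenholme prime} if $v_p(H_{p-1})\ge3$.

\begin{theo}[cf.\ {\cite[Theorem~1]{KR2}}]\label{thm:1}
Put $\xi(p,N)=1$ if $p$ is a Wolstenholme prime or $p\mid N$, and
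$\xi(p,N)=0$ otherwise. Then, for all $k,N\ge1$,
$$
q_{N,\mathbf N}(z)^{1/(\Xi_NN!^k)}\in\Z[[z]],\qquad\text{where}\quad
\Xi_N=\prod_{p\le N}p^{\min\{2+\xi(p,N),\,v_p(H_N)\}}.
$$
\end{theo}

\begin{theo}[{\cite[Theorem~2]{KR2}}]\label{thm:2}
Put $\omega(p,N)=1$ if $p$ is a Wolstenholme prime or $N\equiv\pm1\pmod p$,
and $\omega(p,N)=0$ otherwise. Then, for all $k\ge1$ and $N\ge2$,
$$
\big(z^{-1}q_{\mathbf N}(z)\big)^{1/(\Omega_NN!^kkN)}\in\Z[[z]],
\qquad\text{where}\quad
\Omega_N=\prod_{p\le N}p^{\min\{2+\omega(p,N),\,v_p(H_N-1)\}}.
$$
\end{theo}

\begin{Remarks}\label{rem:1}
(a) The exponents in $\Xi_N$ and $\Omega_N$ may be negative, but $\Xi_NN!$ and
$\Omega_NN!$ are integers because $N!\,H_N$ is one.

\smallskip
(b) In \cite{KR2}, the value $\Xi_7$ is defined separately as $1/140$, whereas
the product above equals $3/140$. Theorem~\ref{thm:1} is therefore stronger
than the original at $N=7$, where the latter follows by cubing, and identical
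to it for all other $N$. For example,
$$
q_{7,(7)}(z)^{1/108}=1+121z+19902808z^2+5980020977181z^3+\cdots.
$$
This corrects the assertion, made without details in \cite[Section~7]{KR2},
that no further factor $3$ can be gained for $N=7$.
\end{Remarks}

The proof in \cite{KR2} combines Dwork's formal congruence theorem and his
rearrangement lemma \cite[Theorem~1.1 and Lemma~4.2]{Dw} with estimates from
\cite{KR1}, a long case analysis of sums of integer parts, and a computed
table of harmonic numbers. For the second theorem the argument has to be run
again, with modifications. Later results on roots, by Delaygue \cite{De} and
by Delaygue, Rivoal and Roques \cite{DRR}, cover far more hypergeometric
series and also rely on formal congruences of Dwork's type. Beukers and
Vlasenko \cite[Corollary~7.11]{BV} obtain the $p$-integrality of certain
canonical coordinates, for suitable $p$, from a Cartier operator. To our
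knowledge, none of these works recovers the exponents in
Theorems~\ref{thm:1} and~\ref{thm:2}.

We derive both theorems from the following criterion, which tests the indices
$m$ one at a time and involves no convolution.

\begin{theo}\label{thm:3}
Let $h(0)=0,h(1),h(2),\dots$ be rational numbers, and let
$G(z)=\sum_{m\ge1}B(m)h(m)z^m$. For a prime $p$, define
\begin{equation}\label{eq:d}
d(m)=B(m)\Big(h(m)-\frac1p\,h(\fl{m/p})\Big).
\end{equation}
Then, for every non-zero rational number $\tau$,
$$
\exp\Big(\frac{G(z)}{\tau F(z)}\Big)\in\Z_p[[z]]
\quad\Longleftrightarrow\quad
d(m)\in\tau\Z_p\ \text{ for all }m\ge1 .
$$
\end{theo}

\begin{Remarks}
(a) Since the condition is also necessary, Theorem~\ref{thm:3} gives an exact
expression for the highest integral root. For $k=1$, let $t_N$ and $u_N$ be
the largest integers for which $q_{N,(N)}(z)^{1/t_N}$ and
$(z^{-1}q_{(N)}(z))^{1/(Nu_N)}$ lie in $\Z[[z]]$; the numbers $u_N$ form the
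Dwork--Kontsevich sequence. In Section~\ref{sec:DK} we recover the conditional
formulae $t_N=\Xi_NN!$ and $u_N=\Omega_NN!$ of \cite{KR2}, with the corrected
value of $\Xi_7$.

\smallskip
(b) Several ingredients are inherited. As in \cite{LY1,Zu,KR1,KR2}, we start
from the Dieudonn\'e--Dwork lemma and compare $ph(m)$ with $h(\fl{m/p})$. The
idea of exploiting congruences for $B(m)/B(\fl{m/p})$ through antisymmetry and
an induction on $p$-adic digits is Dwork's \cite{Dw}. These quotients also
drive the recent supercongruences of Pineda Montoya \cite{PM}, where the
integrality of the canonical coordinate is an input. Algebras of functions
that preserve congruences appear in \cite{DRR}, where they control the
dependence on the hypergeometric parameters.

\smallskip
(c) The simplification has two sources. First, we run the induction on digits
for \emph{all} antisymmetric kernels that preserve congruences, keeping the
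weight $h$ inside the sum (Lemma~\ref{lem:W}). This replaces both the formal
congruence theorem and the rearrangement lemma. Second, we estimate $d(m)$ by
passing from $m-1$ to $m$ (Lemma~\ref{lem:d}). This replaces the analysis in
\cite[Sections~4 and~5]{KR2}.
\end{Remarks}

\section{Structure of the paper}

Section~\ref{sec:outline} deduces the three theorems from four lemmas. The two
main ones, Lemmas~\ref{lem:W} and~\ref{lem:d}, are proved in
Sections~\ref{sec:W} and~\ref{sec:d}. Section~\ref{sec:aux} contains the proofs
of the other two, which are classical, and the facts on harmonic numbers used
in Section~\ref{sec:d}. Optimality is the subject of Section~\ref{sec:DK}. The
only result we use without proof is Wolstenholme's theorem.

\section{Outline of the proof of Theorems~\ref{thm:1}--\ref{thm:3}}
\label{sec:outline}

Fix a prime $p$. Summation indices are non-negative integers, and
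$x\equiv y\pmod{p^s}$ means $x-y\in p^s\Z_p$. For the moment, $h$ is an
arbitrary sequence as in Theorem~\ref{thm:3}.

The exponential is removed by the lemma of Dieudonn\'e and Dwork (see
\cite[Chapter~IV, \S2]{Ko} and \cite[Corollary~6.7]{LY1}).

\begin{lem}\label{lem:DD}
For $f\in z\Q[[z]]$, we have $\exp f(z)\in\Z_p[[z]]$ if and only if
$f(z)-\frac1pf(z^p)\in\Z_p[[z]]$.
\end{lem}

Apart from $B(0)=1$, Theorem~\ref{thm:3} depends on just one property of the
sequence $B$.

\begin{lem}\label{lem:rho}
The quotient $\rho(m)=B(m)/B(\fl{m/p})$ lies in $\Z_p$. If
$m\equiv m'\pmod{p^s}$, then $\rho(m)\equiv\rho(m')\pmod{p^s}$.
\end{lem}

Call a function $\ph\colon\Z_{\ge0}^2\to\Z_p$ \emph{admissible} if
$\ph(j,i)=-\ph(i,j)$ and if, for every $s\ge0$,
$$
(i,j)\equiv(i',j')\pmod{p^s}\quad\Longrightarrow\quad
\ph(i,j)\equiv\ph(i',j')\pmod{p^s}.
$$
Put
$$
W_n(\ph)=\sum_{i+j=n}B(i)B(j)h(i)\ph(i,j),\qquad
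D_n=d(0)\Z_p+d(1)\Z_p+\dots+d(n)\Z_p ,
$$
and note that $d(0)=0$. The key step is the following.

\begin{lem}\label{lem:W}
For every $n\ge0$ and every admissible $\ph$, we have $W_n(\ph)\in D_n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The series $F(z)F(z^p)$ is a unit of $\Z_p[[z]]$. By Lemma~\ref{lem:DD}, the
series $\exp(G/(\tau F))$ is therefore $p$-integral if and only if all the
coefficients
$$
C(n)=\sum_{m+pj=n}B(m)B(j)\Big(h(m)-\frac1p\,h(j)\Big),\qquad n\ge1,
$$
of $F(z^p)G(z)-\frac1pF(z)G(z^p)$ lie in $\tau\Z_p$. Write $n=a+pK$ with
$0\le a<p$, so that $m=a+pi$ with $i+j=K$. By \eqref{eq:d},
$$
C(n)=\sum_{m+pj=n}d(m)B(j)
+\frac1p\sum_{i+j=K}B(i)B(j)\rho(a+pi)\big(h(i)-h(j)\big).
$$
Interchanging $i$ and $j$ in the terms containing $h(j)$, we obtain
$$
C(n)=\sum_{m+pj=n}d(m)B(j)+W_K(\psi),\qquad
\psi(i,j)=\frac{\rho(a+pi)-\rho(a+pj)}p .
$$
The function $\psi$ is admissible by Lemma~\ref{lem:rho}, and $K<n$. Hence
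Lemma~\ref{lem:W} gives
$$
C(n)\in d(n)+D_{n-1}.
$$
By induction on $n$, the numbers $C(1),\dots,C(n)$ generate the $\Z_p$-module
$D_n$. Thus all the $C(n)$ lie in $\tau\Z_p$ if and only if all the $d(n)$ do.
\end{proof}

To treat Theorems~\ref{thm:1} and~\ref{thm:2} together, we now take
\begin{equation}\label{eq:h}
h(m)=H_{Nm}-\ep H_m,\qquad\ep\in\{0,1\},
\end{equation}
with $N\ge2$ if $\ep=1$. Then $\exp(G/F)$ equals $q_{N,\mathbf N}(z)$ for
$\ep=0$, and $(z^{-1}q_{\mathbf N}(z))^{1/(kN)}$ for $\ep=1$. Let $\chi=1$ if
$p$ is a Wolstenholme prime or $p\mid N^2-\ep$, and $\chi=0$ otherwise. Set
$$
\mu=\begin{cases}
\min\{2+\chi,\,v_p(h(1))\}&\text{if }p\le N,\\
0&\text{if }p>N.
\end{cases}
$$
Thus $\mu=v_p(\Xi_N)$ for $\ep=0$, and $\mu=v_p(\Omega_N)$ for $\ep=1$.

\begin{lem}\label{lem:d}
For the sequence \eqref{eq:h}, we have $d(m)\in p^\mu N!^k\Z_p$ for all
$m\ge1$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
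Take $\tau=\Xi_NN!^k$ if $\ep=0$, and $\tau=\Omega_NN!^k$ if $\ep=1$. By
Lemma~\ref{lem:d} and Theorem~\ref{thm:3}, the rational coefficients of
$\exp(G/(\tau F))$ lie in $\Z_p$ for every $p$, and so they are integers.
\end{proof}

\section{Proof of Lemma~\ref{lem:W}}\label{sec:W}

We use induction on $n$, for all admissible $\ph$ simultaneously. We have
$W_0(\ph)=0$, so let $n\ge1$. By \eqref{eq:d},
$$
W_n(\ph)=\sum_{x+y=n}d(x)B(y)\ph(x,y)
+\frac1p\sum_{x+y=n}B(x)B(y)h(\fl{x/p})\ph(x,y).
$$
The first term lies in $D_n$. In the second, write $x=a+pi$ and $y=b+pj$ with
$0\le a,b<p$, and group the summands according to $c=a+b$. This turns the
second term into
\begin{equation}\label{eq:rec}
\sum_{c+pn'=n}W_{n'}(\ph_c/p),
\end{equation}
where
$$
\ph_c(i,j)=\sum_{\substack{0\le a,b<p\\a+b=c}}
\rho(a+pi)\,\rho(b+pj)\,\ph(a+pi,b+pj).
$$

We check that $\ph_c/p$ is admissible. Interchanging $a$ and $b$ shows that
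$\ph_c$ is antisymmetric; in particular $\ph_c(0,0)=0$. By
Lemma~\ref{lem:rho} and the admissibility of $\ph$,
$$
(i,j)\equiv(i',j')\pmod{p^s}\quad\Longrightarrow\quad
\ph_c(i,j)\equiv\ph_c(i',j')\pmod{p^{s+1}}.
$$
For $s=0$ this gives $\ph_c(i,j)\equiv\ph_c(0,0)=0\pmod p$, so that $\ph_c/p$
has values in $\Z_p$. For general $s$ it is the required congruence for
$\ph_c/p$.

Every $n'$ in \eqref{eq:rec} satisfies $n'\le n/p<n$. By the induction
hypothesis, \eqref{eq:rec} lies in $D_n$ as well. \qed

\section{Proof of Lemma~\ref{lem:d}}\label{sec:d}

For $m\ge1$, the number of partitions of a set of size $Nm$ into $N$ unordered
blocks of size $m$ is $(Nm)!/(m!^NN!)$. Hence
\begin{equation}\label{eq:div}
N!^k\mid B(m)\qquad(m\ge1).
\end{equation}
We argue by induction on $m$. For $m=1$ we have $d(1)=N!^kh(1)$, and
$v_p(h(1))\ge\mu$ both for $p\le N$ and for $p>N$. Now let $m\ge2$.

\subsection{First part: the case $p\mid m$}
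Write $m=pj$. By \eqref{eq:div}, it suffices to show that
$\sigma=h(pj)-h(j)/p$ lies in $p^\mu\Z_p$. By \eqref{eq:split} below we have
$\sigma\in\Z_p$, so we may assume that $\mu>0$. Then $p$ is odd by
Lemma~\ref{lem:mu}, and Lemma~\ref{lem:wol} gives
\begin{equation}\label{eq:sigma}
h(pj)-\frac1p\,h(j)\equiv j^2(N^2-\ep)H_{p-1}\pmod{p^3}.
\end{equation}
The right-hand side lies in $p^\mu\Z_p$ by Lemma~\ref{lem:mu}. Since
$\mu\le3$, so does $\sigma$.

\subsection{Second part: the case $p\nmid m$}
Let $I=\{N(m-1)+1,\dots,Nm\}$ and
$$
R=\frac{B(m)}{B(m-1)}=\frac1{m^{kN}}\prod_{i\in I}i^k\in\Z_p .
$$
Since $\fl{m/p}=\fl{(m-1)/p}$, we have
$d(m)-R\,d(m-1)=B(m)\big(h(m)-h(m-1)\big)$, that is,
$$
d(m)=R\,d(m-1)+B(m-1)\bigg(\sum_{i\in I}\frac Ri-\ep\,\frac Rm\bigg).
$$
The first term lies in $p^\mu N!^k\Z_p$ by induction. The set $I$ contains at
least $\fl{N/p}$ multiples of $p$, and division by $i$ removes just one factor
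from the product. Hence $R/m$ and all the $R/i$ have valuation at least
$\max\{0,\fl{N/p}-1\}$, which is at least $\mu$ by Lemma~\ref{lem:mu}. As
$N!^k$ divides $B(m-1)$, the second term lies in $p^\mu N!^k\Z_p$ too. \qed

\section{Auxiliary lemmas}\label{sec:aux}

For completeness, we first give the standard arguments for
Lemmas~\ref{lem:DD} and~\ref{lem:rho}.

\begin{proof}[Proof of Lemma~\ref{lem:DD}]
Put $E=\exp f=\sum e_nz^n$ and $U=E(z)^p/E(z^p)=\exp(pf(z)-f(z^p))$. Since
$p^n/n!$ and $p^n/n$ lie in $p\Z_p$ for $n\ge1$, the condition on $f$ is
equivalent to $U\in1+pz\Z_p[[z]]$. This holds if $E\in\Z_p[[z]]$, because then
$E(z)^p\equiv E(z^p)\pmod p$. Conversely, suppose that it holds, and that
$E_0=\sum_{i<n}e_iz^i$ lies in $\Z_p[z]$ for some $n\ge1$. The identity
$E(z)^p=U(z)E(z^p)$ shows that $pe_n$ is the coefficient of $z^n$ in
$U(z)E_0(z^p)-E_0(z)^p\in p\Z_p[[z]]$. Hence $e_n\in\Z_p$, and we conclude by
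induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
It is enough to treat $k=1$. Let $\gamma(n)$ be the product of the integers in
$[1,n]$ prime to $p$, so that $(pj)!=p^jj!\,\gamma(pj)$. For $0\le a<p$ we get
$$
\rho(a+pj)=\frac{\gamma(Npj)}{\gamma(pj)^N}\cdot
\frac{\prod_{i=1}^{Na}(Npj+i)}{\prod_{i=1}^{a}(pj+i)^N}.
$$
Both denominators are prime to $p$, so $\rho(a+pj)\in\Z_p$. Now replace $pj$
by $pj+p^s$, where $s\ge1$. Modulo $p^s$, the second fraction does not change.
Neither does the first: since
$\gamma(n+p^s)\equiv\gamma(n)\gamma(p^s)\pmod{p^s}$, its numerator and
denominator are both multiplied by the unit $\gamma(p^s)^N$.
\end{proof}

The remaining lemmas concern harmonic numbers. They start from
\begin{equation}\label{eq:split}
H_n-\frac1p\,H_{\fl{n/p}}=\sum_{\substack{1\le i\le n\\p\nmid i}}\frac1i
\in\Z_p .
\end{equation}
For $p\ge5$, the next congruence occurs in the proof of
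\cite[Lemma~14]{KR2}. The pairing familiar from Wolstenholme's theorem yields
it directly.

\begin{lem}\label{lem:wol}
For odd $p$ and $n\ge0$, we have
$H_{pn}-\frac1pH_n\equiv n^2H_{p-1}\pmod{p^3}$.
\end{lem}

\begin{proof}
For $0\le r<n$ and $1\le i\le(p-1)/2$,
$$
\frac1{rp+i}+\frac1{rp+p-i}=\frac{(2r+1)p}{i(p-i)+r(r+1)p^2}
\equiv(2r+1)\Big(\frac1i+\frac1{p-i}\Big)\pmod{p^3}.
$$
Now sum over $i$ and $r$.
\end{proof}

The prime $3$ requires a small calculation, which is well known (see
\cite{Bo} and \cite[Lemmas~9 and~16]{KR2}).

\begin{lem}\label{lem:three}
For $n\ge2$, neither $H_n$ nor $H_n-1$ lies in $9\Z_3$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:wol} reads $H_{3n}\equiv\frac13H_n+\frac32n^2\pmod{27}$. From
$H_7=\frac{363}{140}$ we obtain
$H_{21}\equiv\frac{121}{140}+\frac{147}2\equiv14$ and $H_{22}\equiv3$ modulo
$27$, and then $H_{66}\equiv1+726\equiv7\pmod9$. Adding or removing single
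terms, we find the following residues.
$$
\begin{array}{c|ccc|ccc|ccc|ccc}
n&0&1&2&6&7&8&21&22&23&66&67&68\\ \hline
H_n\bmod9&0&1&6&2&6&5&5&3&5&7&5&7
\end{array}
$$
By \eqref{eq:split}, $H_n\in\Z_3$ forces $H_{\fl{n/3}}\in3\Z_3$. The residues
divisible by $3$ occur at $0,2,7,22$, and the table lists every $n$ for which
$\fl{n/3}$ is one of these four numbers. By induction on $n$, it therefore
lists every $n$ with $H_n\in\Z_3$. The residues $0$ and $1$ do not occur for
$n\ge2$.
\end{proof}

The last lemma collects what Section~\ref{sec:d} needs to know about $\mu$.

\begin{lem}\label{lem:mu}
If $\mu>0$, then $p$ is odd, and
$$
\mu\le v_p\big((N^2-\ep)H_{p-1}\big),\qquad\mu\le\fl{N/p}-1 .
$$
\end{lem}

\begin{proof}
By assumption $p\le N$ and $v_p(H_N-\ep)>0$, so $H_N\in\Z_p$. This excludes
$p=2$, because the largest power of $2$ in $[1,N]$ contributes the only term
of least valuation to $H_N$. For $p=3$, Lemma~\ref{lem:three} gives
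$\mu\le1=v_3(H_2)$. For $p\ge5$, Wolstenholme's theorem and the definition of
$\chi$ give $\mu\le2+\chi\le v_p((N^2-\ep)H_{p-1})$. This proves the first
inequality.

For the second, put $n=\fl{N/p}\ge1$. Since $\mu\le3$, we may assume that
$n\le3$. By \eqref{eq:split} we have $v_p(H_n)>0$. As $H_1=1$, $H_2=\frac32$
and $H_3=\frac{11}6$, the pair $(p,n)$ is $(3,2)$ or $(11,3)$. In the first
case we already know that $\mu\le1$. In the second, it suffices to show that
$\chi=0$. Since $H_{10}=11^2\cdot61/2520$, the prime $11$ is not a
Wolstenholme prime, so $\chi=1$ would force $h(1)$ to be $H_{33}$, $H_{34}-1$
or $H_{43}-1$. Lemma~\ref{lem:wol} gives $H_{33}\equiv\frac16\pmod{11}$, so
these three numbers are congruent to $\frac16$, $\frac16$ and $-\frac56$
modulo $11$. This contradicts $v_{11}(h(1))>0$.
\end{proof}

\section{The sequence $(t_N)$ and the Dwork--Kontsevich sequence}
\label{sec:DK}

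Keep the sequence \eqref{eq:h}, and let $V$ be the largest integer such that
$\exp(G/(VF))\in\Z[[z]]$. It exists, because every integer with this property
divides the non-zero integer $N!^kh(1)$. By Theorem~\ref{thm:3}, for every
prime $p$ we have
\begin{equation}\label{eq:V}
v_p(V)=\min_{m\ge1}v_p(d(m)).
\end{equation}
This formula is unconditional and holds for all $k$. For $k=1$, the number $V$
is $t_N$ if $\ep=0$ and $u_N$ if $\ep=1$. We evaluate the minimum with the
test indices used in \cite[Sections~7 and~9]{KR2}.

\begin{prop}\label{prop:opt}
Let $k=1$. Then $v_p(V)=\mu+v_p(N!)$, except possibly when $p\le N$, $\chi=1$
and $v_p(H_N-\ep)\ge4$ all hold.
\end{prop}

\begin{proof}
By \eqref{eq:V} and Lemma~\ref{lem:d}, we need one index $m$ with
$v_p(d(m))=\mu+v_p(N!)$.

Let $p>N$. If $N=1$, then $d(1)=1$. If $N\ge2$, take $m=\lceil p/N\rceil$.
Then $m<p\le Nm<2p$, so $v_p(B(m))=1$ and $v_p(h(m))=-1$, and
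$d(m)=B(m)h(m)$ is a unit.

Let $p\le N$. If $v_p(h(1))\le2+\chi$, take $m=1$. Otherwise, outside the
excepted case, we have $\chi=0$ and $v_p(h(1))\ge3$. Then $\mu=2$, and
Lemma~\ref{lem:mu} together with $\chi=0$ shows that $p$ is odd and
$v_p((N^2-\ep)H_{p-1})=2$. Moreover $B(p)=\rho(p)N!$, and
$\rho(p)\equiv\rho(0)=1\pmod p$. Now \eqref{eq:sigma} with $j=1$ gives
$v_p(d(p))=2+v_p(N!)$.
\end{proof}

In particular, $t_7=108$. More generally, $t_N=\Xi_NN!$ whenever
$v_p(H_N)\le3$ for all $p\le N$, and, for $N\ge2$, we have $u_N=\Omega_NN!$
whenever $v_p(H_N-1)\le3$ for all $p\le N$. That these bounds always hold is
the content of the conjectures stated in \cite{KR2}, which we do not address.
By Proposition~\ref{prop:opt}, they are needed only at Wolstenholme primes and
at the prime divisors of $N$, respectively of $N^2-1$.

\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Dwork crystals III: from
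excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not.
(2023); arXiv:2105.14841.

\bibitem{Bo} D. W. Boyd, \emph{A $p$-adic study of the partial sums of the
harmonic series}, Experiment. Math. \textbf{3} (1994), 287--302.

\bibitem{De} \'E. Delaygue, \emph{Int\'egralit\'e des coefficients de Taylor
de racines d'applications miroir}, J. Th\'eor. Nombres Bordeaux \textbf{24}
(2012), 623--638.

\bibitem{DRR} \'E. Delaygue, T. Rivoal and J. Roques, \emph{On Dwork's
$p$-adic formal congruences theorem and hypergeometric mirror maps}, Mem.
Amer. Math. Soc. \textbf{246} (2017); arXiv:1309.5902.

\bibitem{Dw} B. Dwork, \emph{On $p$-adic differential equations IV:
generalized hypergeometric functions as $p$-adic analytic functions in one
variable}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 295--316.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory
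of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{Ko} N. Koblitz, \emph{$p$-adic Numbers, $p$-adic Analysis, and
Zeta-Functions}, Graduate Texts in Math. 58, Springer, 1977.

\bibitem{KR1} C. Krattenthaler and T. Rivoal, \emph{On the integrality of the
Taylor coefficients of mirror maps}, Duke Math. J. \textbf{151} (2010),
175--218.

\bibitem{KR2} C. Krattenthaler and T. Rivoal, \emph{On the integrality of the
Taylor coefficients of mirror maps, II}, Commun. Number Theory Phys.
\textbf{3} (2009), 555--591. Our references are to the arXiv version,
arXiv:0907.2578.

\bibitem{LY1} B. H. Lian and S.-T. Yau, \emph{Mirror maps, modular relations
and hypergeometric series I}, arXiv:hep-th/9507151.

\bibitem{LY2} B. H. Lian and S.-T. Yau, \emph{The $n$th root of the mirror
map}, in: Calabi--Yau Varieties and Mirror Symmetry, Fields Inst. Commun. 38,
Amer. Math. Soc., 2003, 195--199.

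\bibitem{PM} S. Pineda Montoya, \emph{Quadratic supercongruences for
total-degree truncations of factorial-ratio series}, preprint (2026),
arXiv:2612.14385.

\bibitem{Zu} W. Zudilin, \emph{Integrality of power expansions related to
hypergeometric series}, Math. Notes \textbf{71} (2002), 604--616.

\end{thebibliography}

\end{document}
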